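\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{assu}{Assumption}
\newtheorem{exam}{Example}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\ab}{\mathbf a}
\newcommand{\pb}{\mathbf p}
\newcommand{\ts}{\theta^\star}
\newcommand{\es}{\eta^\star}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\KL}{d_{\mathrm{KL}}}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathsf D}
\newcommand{\law}{\xrightarrow{\ \mathrm{law}\ }}

\begin{document}

\title{Limit law and efficiency of the maximum likelihood estimator for recurrent random walk in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
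\maketitle

\begin{abstract}
\noindent We estimate the law of the environment from the first $n$ steps of Sinai's walk. When this law has finite support, the maximum likelihood estimator was known to converge in probability. We prove that it converges almost surely, find its limit law, and show that it is asymptotically efficient. The atoms are estimated at rate $\sqrt n$ and their weights at rate $\log n$, with a mixed normal limit. We then remove the parametric assumption. The maximizer of the likelihood over all probability measures is strongly consistent for every environment law. In Sinai's regime it is asymptotically equivalent to the empirical measure of the unobserved environment on the range of the walk.
\end{abstract}

\section{Introduction}

Random walks in random environment (RWRE) go back to Chernov \cite{Che} and Temkin \cite{Tem}, and their probabilistic theory in dimension one is well developed \cite{Zei}. Much less is known about inference, especially for recurrent walks. This paper determines the asymptotic behaviour of the maximum likelihood estimator (MLE) in that case.

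Let $\w=(\w_x)_{x\ge1}$ be i.i.d.\ with law $\eta$ on $(0,1)$. Given $\w$, the walk $X$ starts at $0$ and always jumps from $0$ to $1$. From $x\ge1$ it jumps to $x+1$ with probability $\w_x$, and to $x-1$ otherwise. We write $P_\w$ for this quenched law and $\PP^\eta$ for the joint, or annealed, law of $(\w,X)$. Put $\rho(a)=(1-a)/a$. If $\log\rho(\w_1)$ is centred and nondegenerate, the walk is recurrent \cite{Sol}, and under a moment condition it moves on the scale $\log^2n$ \cite{Sin}. We want to estimate $\eta$ from $X_0,\dots,X_n$, first in the model
\[
\eta_\theta=\sum_{j=1}^dp_j\delta_{a_j},\qquad\theta=(\ab,\pb),
\]
and then with no model.

Adelman and Enriquez \cite{AE} showed that one path determines $\eta$. For transient walks in parametric environments, consistency, asymptotic normality and efficiency of the MLE are studied in \cite{CFLLM,FLM,FGL} through the branching structure of \cite{KKS}. The recurrent case is due to Comets, Falconnet, Loukianov and Loukianova \cite{CFLL}. They proved that the MLE of $(\ab,\pb)$, and a maximum pseudo-likelihood estimator (MPLE), converge in probability. They expected $\pb$ to be estimated much more slowly than $\ab$, and left the speeds of convergence open. Their proof uses the convergence of local times to the infinite valley \cite{Gol,GPS}. Later, Comets, Loukianov and Loukianova \cite{CLL} derived from the infinite valley a mixed central limit theorem for additive functionals of the steps.

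For a nonparametric recurrent environment, Diel and Lerasle \cite{DL} estimate a H\"older distribution function with expected uniform error $O(m^{-1/2}\log m)$ when the walk reaches $m$. In terms of time this is of order $\log\log n/\log n$. Densities are treated in \cite{HLM}. These estimators are built from moments.

We answer the question of \cite{CFLL}. In their model, with $d\ge3$, we prove that
\[
\sqrt n\,(\hat a_{n,j}-a_j)\law\sqrt{\frac{a_j(1-a_j)}{\nu_j}}\;G_j,
\qquad
\log n\,(\hat\pb_n-\pb)\law\frac{\sigma}{\sqrt\tau}\;G' .
\]
Here $G$ and $G'$ are Gaussian, $\nu_j$ is the mass that the infinite valley gives to the sites where the environment equals $a_j$, and $\tau$ is the first time a Brownian motion rises by $1$ above its minimum. The convergence is joint, and no estimator has a smaller local asymptotic minimax risk. We also prove almost sure convergence. Next we drop the finite support and any ellipticity condition. The nonparametric MLE then converges at the optimal rate $1/\log n$ and satisfies a functional limit theorem. In particular the logarithmic loss in the rate of \cite{DL} disappears, although our statements are asymptotic and theirs are not.

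The method is to compare the likelihood with the one available to an observer of the environment. They differ appreciably only at the sites that the walk has seldom visited, and among $R$ visited sites there are only about $\sqrt R$ of those. Moreover, given the path, the errors made at these sites are independent and centred. The general idea of passing from complete to incomplete data by conditioning is classical \cite{LY88}.

Section~\ref{s:res} defines the estimators and states the results. Section~\ref{s:cons} proves strong consistency, Section~\ref{s:law} the limit law and efficiency, and Section~\ref{s:np} the nonparametric results. The probabilistic lemmas are proved in Section~\ref{s:lem}, and Section~\ref{s:ex} gives examples.

\section{Statistical problem, estimators and results}\label{s:res}

The true law is $\es$, and $\PP=\PP^{\es}$. We write $\mu(g)=\int g\,d\mu$. The constants $c,C>0$ may depend on $\es$ and may change from line to line.

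\begin{assu}[Sinai's regime]\label{a:sinai}
$\es(\log\rho)=0$ and $\sigma^2:=\es(\log^2\rho)\in(0,\infty)$.
\end{assu}

\begin{assu}[Finite support]\label{a:fin}
$\es=\eta_{\ts}$, with $0<a_1^\star<\dots<a_d^\star<1$ and all $p_j^\star>0$. The parameter space $\Theta$ is compact and contains $\ts$. It consists of pairs $(\ab,\pb)$ with $0\le a_1\le\dots\le a_d\le1$ and $\pb$ a probability vector.
\end{assu}

Unlike in \cite{CFLL}, the other points of $\Theta$ need not be recurrent, and may have coinciding atoms or zero weights. Let $\Theta_\ab$ be the first projection of $\Theta$.

\begin{assu}[Smooth model]\label{a:smooth}
There is a $C^1$ map $(s,t)\mapsto(\ab(s),\pb(s,t))$, sending $0$ to $\ts$, which is a homeomorphism from a neighbourhood of $0$ in $\R^{d_1}\times\R^{d_2}$ onto a neighbourhood of $\ts$ in $\Theta$. The map $\ab(\cdot)$ is likewise a homeomorphism onto a neighbourhood of $\ab^\star$ in $\Theta_\ab$. The block diagonal matrix $\DD=\mathrm{diag}(\partial_s\ab(0),\partial_t\pb(0,0))$ is injective.
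\end{assu}

We speak of the \emph{full recurrent model} when $\Theta$ coincides near $\ts$ with the manifold $\{\sum p_j=1,\ \sum p_j\log\rho(a_j)=0\}$. Solving for $p_1$ and $p_d$ shows that Assumption~\ref{a:smooth} then holds, and that the range of $\DD$ is $\R^d\times\mathcal H$, where
\[
\mathcal H=\Big\{v\in\R^d:\ \sum_jv_j=0,\ \sum_jv_j\log\rho(a_j^\star)=0\Big\}.
\]

Let $\xi^\pm(n,x)$ count the steps from $x$ to $x\pm1$ among the first $n$ steps. Put $\xi=\xi^++\xi^-$ and $R_n=\max_{t<n}X_t$. When $n$ is understood we write $\xi_x$ and $\xi_x^\pm$, and
\[
\hat\w_x=\xi_x^+/\xi_x,\qquad f_x(a)=a^{\xi_x^+}(1-a)^{\xi_x^-}.
\]
Unless stated otherwise, sums over $x$ run from $1$ to $R_n$. The log-likelihood is
\[
\ell_n(\eta)=\sum_x\log\eta(f_x),\qquad\ell_n(\theta)=\ell_n(\eta_\theta).
\]

\begin{defi}
The MLE $\hat\theta_n=(\hat\ab_n,\hat\pb_n)$ is a measurable maximizer of $\ell_n$ over $\Theta$. The nonparametric MLE $\hat\eta_n$ is a measurable maximizer of $\ell_n$ over all probability measures on $[0,1]$.
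\end{defi}

\begin{defi}[\cite{CFLL}]
The MPLE is $\bar\theta_n=(\bar\ab_n,\bar\pb_n)$, where $\bar\ab_n$ is a measurable maximizer over $\Theta_\ab$ of $L_n(\ab)=\sum_x\max_i\log f_x(a_i)$, and $\bar p_{n,j}$ is the proportion of sites $x\le R_n$ for which $j$ is the smallest maximizer of $i\mapsto f_x(\bar a_{n,i})$.
\end{defi}

The limit laws involve three independent objects.

The first is the \emph{infinite valley} $(\tilde V(x))_{x\in\mathbb Z}$ of \cite{Gol}, needed only under Assumption~\ref{a:fin}. It is the two-sided random walk with increments $\log\rho(\w_x)$ and $\tilde V(0)=0$, conditioned to be positive for $x<0$ and nonnegative for $x>0$. Put
\[
\nu^+(x)=\frac{e^{-\tilde V(x)}}{2\sum_ze^{-\tilde V(z)}},\qquad
\nu(x)=\nu^+(x)+\nu^+(x-1),\qquad
\tilde\w(x)=\frac{\nu^+(x)}{\nu(x)},
\]
and $\nu_j=\nu\{x:\tilde\w(x)=a_j^\star\}$.

The second is the centred Gaussian process $\BB_s(g)$, $s\ge0$, $g\in L^2(\es)$, with covariance $\min(s,s')\,\mathrm{Cov}_{\es}(g,g')$. It carries the standard Brownian motion $W_s=\BB_s(\log\rho)/\sigma$, and we set
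\[
\tau=\inf\{s:W_s-\min_{[0,s]}W=1\}.
\]

The third is a standard Gaussian vector $(G_1,\dots,G_d)$.

With $\kappa_j=a_j^\star(1-a_j^\star)$, define a vector and a diagonal matrix of size $2d$ by
\[
S=\bigg(\Big(\sqrt{\frac{\nu_j}{\kappa_j}}\,G_j\Big)_j,\Big(\frac{\BB_\tau(\one_{\{a_j^\star\}})}{\sigma p_j^\star}\Big)_j\bigg),\qquad
I=\mathrm{diag}\bigg(\Big(\frac{\nu_j}{\kappa_j}\Big)_j,\Big(\frac{\tau}{\sigma^2p_j^\star}\Big)_j\bigg).
\]
Finally let $\delta_n(u,v)=(\sqrt n\,u,\log n\;v)$ for $u,v\in\R^d$.

\begin{lemm}\label{l:exp}
Let Assumptions~\ref{a:sinai} and~\ref{a:fin} hold. Then $I$ is a.s.\ positive definite, and there are random $(S_n,I_n)\law(S,I)$ with the following property. For any $\eps_n\to0$, uniformly over $\theta\in\Theta$ with $|\theta-\ts|\le\eps_n$, and with $z=\delta_n(\theta-\ts)$,
\[
\ell_n(\theta)-\ell_n(\ts)=\langle z,S_n\rangle-\tfrac12\langle z,I_nz\rangle+o_\PP(1)\,(|z|+|z|^2).
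\]
\end{lemm}

We can now state the results for finite support.

\begin{theo}[Strong consistency]\label{t:cons}
Let Assumptions~\ref{a:sinai} and~\ref{a:fin} hold. Almost surely $\hat\theta_n\to\ts$ and $\bar\theta_n\to\ts$, and both $\hat\ab_n-\ab^\star$ and $\bar\ab_n-\ab^\star$ are $O(n^{-1/2}\log^Cn)$.
\end{theo}

\begin{theo}[Limit law]\label{t:law}
Let Assumptions~\ref{a:sinai}--\ref{a:smooth} hold, and put $J=\DD^\top I\DD$.
\begin{enumerate}
\item[(i)] $\delta_n(\hat\theta_n-\ts)\law\mathcal Z:=\DD J^{-1}\DD^\top S$.
\item[(ii)] In the full recurrent model,
\[
\mathcal Z=\Big(\big(\sqrt{\kappa_j/\nu_j}\,G_j\big)_j,\ \sigma\tau^{-1/2}G'\Big),
\]
where $G'$ is independent of $(\tilde V,\tau,G)$ and is centred Gaussian with covariance
\[
\Sigma_{ij}=p_i^\star\one_{i=j}-p_i^\star p_j^\star\big(1+\sigma^{-2}\log\rho(a_i^\star)\log\rho(a_j^\star)\big),
\]
of rank $d-2$. Moreover $\sqrt{R_n}\,(\hat\pb_n-\pb^\star)\law G'$.
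\item[(iii)] $\sqrt n\,(\bar\ab_n-\hat\ab_n)\to0$ in probability, and $\log n\,(\bar\pb_n-\pb^\star)$ is tight.
\end{enumerate}
\end{theo}

For $h=(h_1,h_2)\in\R^{d_1}\times\R^{d_2}$, let $\theta_n(h)$ be the point of $\Theta$ with coordinates $(s,t)=(h_1/\sqrt n,h_2/\log n)$.

\begin{theo}[Efficiency]\label{t:eff}
Let Assumptions~\ref{a:sinai}--\ref{a:smooth} hold, and suppose that $\eta_\theta(\log\rho)=0$ for all $\theta\in\Theta$ near $\ts$. Then the model $h\mapsto\theta_n(h)$ is locally asymptotically mixed normal with information $J$, and
\[
2\big(\ell_n(\hat\theta_n)-\ell_n(\ts)\big)\law\chi^2_{d_1+d_2}.
\]
Let $w\ge0$ be bounded and uniformly continuous on $\R^{2d}$, with convex symmetric sublevel sets. Then every sequence of estimators $\tilde\theta_n$ satisfies
\[
\lim_{A\to\infty}\liminf_{n\to\infty}\sup_{|h|\le A}\EE^{\theta_n(h)}w\big(\delta_n(\tilde\theta_n-\theta_n(h))\big)\ \ge\ \EE\,w(\mathcal Z),
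\]
and the MLE attains this bound.
\end{theo}

The last two theorems do not assume finite support. Let $F$ and $\hat F_n$ be the distribution functions of $\es$ and $\hat\eta_n$, and let $F_m^\circ$ be the empirical distribution function of $\w_1,\dots,\w_m$. Norms are taken on $[0,1]$.

\begin{theo}\label{t:npcons}
For every probability measure $\es$ on $(0,1)$, $\hat\eta_n\to\es$ weakly, almost surely.
\end{theo}

\begin{theo}\label{t:np}
Let Assumption~\ref{a:sinai} hold.
\begin{enumerate}
\item[(i)] Almost surely $\|\hat F_n-F^\circ_{R_n}\|_1=O(R_n^{-1/2-1/20})$. If $F$ is $\alpha$-H\"older for some $\alpha\in(0,1]$, then also $\|\hat F_n-F^\circ_{R_n}\|_\infty=O(R_n^{-1/2-\alpha/20})$ almost surely.
\item[(ii)] In $L^1$, and in the uniform norm if $F$ is H\"older,
\[
\log n\,(\hat F_n-F)\law\big(\sigma\tau^{-1}\BB_\tau(\one_{[0,t]})\big)_{t\in[0,1]}.
\]
\item[(iii)] If the support of $\es$ has at least three points, there are laws $\eta_n$ satisfying Assumption~\ref{a:sinai}, at $L^1$ distance $c/\log n$ from $\es$, such that no estimator has $L^1$ error $o(1/\log n)$ in probability under both $\es$ and $\eta_n$.
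\end{enumerate}
\end{theo}

\textbf{Concluding remarks.} Theorem~\ref{t:np}(i) holds at all large times simultaneously, so it applies at the hitting time $T(m)$ of a site $m$, which is the observation time of \cite{DL}. For H\"older $F$ it shows that $\sqrt m\,(\hat F_{T(m)}-F)$ converges in the uniform norm to the $F$-Brownian bridge, as if the environment were observed.

Two things are not proved here. We obtain the rate of $\bar\pb_n$ but not its limit law, because our bound on the effect of misclassified sites has the same order as the fluctuations. Also, $\hat\eta_n$ does not use the constraint $\es(\log\rho)=0$, and we claim optimality for its rate only. As in \cite{CFLL,GPS}, all proofs concern the walk reflected at $0$.

\section{Proof of strong consistency}\label{s:cons}

\subsection{Potential and stacks}\label{s:stack}

In this subsection $\es$ is arbitrary. The potential is $V(x)=\sum_{y=1}^x\log\rho(\w_y)$, and the walk is the electrical network with resistance $e^{V(x)}$ on the edge $(x,x+1)$.

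We build the walk from i.i.d.\ \emph{stacks} $Y_x=(\w_x,\zeta_{x,1},\zeta_{x,2},\dots)$. Given $\w$, the $\zeta_{x,k}$ are independent Bernoulli$(\w_x)$ variables, and the $k$-th step from $x$ goes right if and only if $\zeta_{x,k}=1$. Let $\hat\w_{x,k}$ and $f_{x,k}$ be the values of $\hat\w_x$ and $f_x$ after $k$ steps from $x$. They are functions of $Y_x$.

For $0\le x\le m$, let $Z_{x,m}$ be the number of steps from $x$ to $x+1$ made up to time $T(m)$, so that $Z_{m,m}=0$. It is nondecreasing in $m$, and
\begin{equation}\label{e:xiZ}
\xi(n,x)\ge Z_{x,R_n},\qquad1\le x\le R_n.
\end{equation}
For $x<m$, the variable $Z_{x,m}-1$ counts the left steps from $x+1$. Every excursion to the left of $x+1$ returns. Hence $Z_{x,m}$ is a function of $Y_{x+1},\dots,Y_{m-1}$, and this function depends only on $m-x$. Given $\w$, $Z_{x,m}$ is geometric with success probability $e^{V(x)}/\sum_{y=x}^{m-1}e^{V(y)}$. Therefore
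\begin{equation}\label{e:geo}
P_\w(Z_{x,m}\le M)\le Me^{V(x)-V(y)},\qquad x\le y<m.
\end{equation}

The quenched likelihood is $\prod_xf_x(\w_x)$. So, given the path up to time $n$, or up to a finite stopping time of the walk, the $\w_x$ are independent with laws
\begin{equation}\label{e:post}
\pi_x(da)=f_x(a)\,\es(da)/\es(f_x).
\end{equation}

Let $\KL(u|a)$ be the Kullback--Leibler divergence between Bernoulli laws. We shall use Pinsker's inequality $\KL(u|a)\ge2(u-a)^2$ and the identity
\begin{equation}\label{e:KL}
f_x(a)=f_x(\hat\w_x)\,e^{-\xi_x\KL(\hat\w_x|a)}.
\end{equation}

\subsection{Proof of Theorem~\ref{t:cons}: the support}\label{s:supp}

Assumptions~\ref{a:sinai} and~\ref{a:fin} are in force until the end of Section~\ref{s:law}. By Lemma~\ref{l:range} below, a.s.\ $c\log n\le R_n\le\log^3n$ for large $n$. Chernoff's bound gives $\PP(k\,\KL(\hat\w_{x,k}|\w_x)>s)\le2e^{-s}$. So a.s., for large $n$,
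\begin{equation}\label{e:cher}
k\,\KL(\hat\w_{x,k}|\w_x)\le4\log n\qquad\text{for all }x\le\log^3n,\ k\le n.
\end{equation}

Define the \emph{type} $j(x)$ of a site by $\w_x=a^\star_{j(x)}$. We claim that a.s., for large $n$ and each $j$, some site $x_j$ of type $j$ has $\xi_{x_j}\ge n/\log^Cn$.

Indeed, some site $x\ge1$ has $\xi_x\ge n/(3\log^3n)$. Whenever $\xi_x\ge\sqrt n$, (\ref{e:cher}) gives $\xi_{x+1}\ge\xi_x^+-1\ge a_1^\star\xi_x/2$. By the Borel--Cantelli lemma, every site below $\log^3n$ has a site of type $j$ at most $C\log\log n$ places to its right. Iterating the last inequality proves the claim.

Consider the deviance
\[
\mathrm{Dev}_n(\ab)=\sum_x\xi_x\min_i\KL(\hat\w_x|a_i)=\sum_x\log f_x(\hat\w_x)-L_n(\ab).
\]
By (\ref{e:cher}), $\mathrm{Dev}_n(\bar\ab_n)\le\mathrm{Dev}_n(\ab^\star)\le4\log^4n$. Also
\[
L_n(\hat\ab_n)\ge\ell_n(\hat\theta_n)\ge\ell_n(\ts)\ge L_n(\ab^\star)-CR_n,
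\]
so $\mathrm{Dev}_n(\hat\ab_n)\le5\log^4n$ for large $n$. Now keep only the term $x_j$ in the deviance, and use Pinsker's inequality and (\ref{e:cher}). For either estimator, each $a_j^\star$ lies within $n^{-1/2}\log^Cn$ of one of the $d$ coordinates. The $a_j^\star$ are distinct and the coordinates are ordered, so the bounds on $\hat\ab_n$ and $\bar\ab_n$ follow.

\begin{rema}
The number of atoms need not be known. By the same argument, the least $k$ such that $\min_{\ab\in[0,1]^k}\mathrm{Dev}_n(\ab)\le\sqrt n$ is a.s.\ equal to $d$ for large $n$.
\end{rema}

\subsection{Proof of Theorem~\ref{t:cons}: the probability vector}\label{s:prob}

Choose $\eps,c>0$ and a compact convex neighbourhood $U\subset(0,1)^d$ of $\ab^\star$ such that
\[
\KL(u|a_i)-\KL(u|a_j)\ge c\qquad\text{for }\ab\in U,\ i\ne j,\ |u-a_j^\star|\le\eps.
\]
Let $K_x$ be the last $k$ with $|\hat\w_{x,k}-\w_x|>\eps$, and $K_x=0$ if there is none. The $K_x$ are i.i.d., with exponential tails by Hoeffding's inequality. For $\ab\in U$ and $i\ne j(x)$, (\ref{e:KL}) gives
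\begin{equation}\label{e:ratio}
\frac{f_x(a_i)}{f_x(a_{j(x)})}\le e^{-c\xi_x}\ \text{ if }\xi_x>K_x,\qquad
\frac{f_x(a_i)}{f_x(a_{j(x)})}\le e^{C\xi_x}\ \text{ always.}
\end{equation}
Put $\psi_x=\xi_x^2(\one\{\xi_x\le K_x\}+e^{-c\xi_x})$ and $\Psi_n=\sum_x\psi_x$. For every $M$,
\[
\psi_x\le2M^2\one\{\xi_x\le M\}+K_x^2\one\{K_x>M\}+\sup_{k>M}k^2e^{-ck}.
\]
Apply (\ref{e:xiZ}) and Lemma~\ref{l:poor}(a) to the first term and the law of large numbers to the second, and let $M\to\infty$. This gives
\begin{equation}\label{e:Psi}
\Psi_n/R_n\to0\quad\text{a.s.}
\end{equation}

Let $R_{n,j}$ be the number of sites $x\le R_n$ of type $j$. Let $t_j$ and $t_j^\pm$ be the sums of $\xi_x$ and $\xi_x^\pm$ over these sites. If the types were observed, the log-likelihood would be
\[
\ell_n^\circ(\theta)=L_n^\circ(\ab)+\sum_jR_{n,j}\log p_j,\qquad
L_n^\circ(\ab)=\sum_j\big[t_j^+\log a_j+t_j^-\log(1-a_j)\big].
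\]
List in chronological order the steps made from sites of type $j$. Given $\w$, these $d$ lists are independent i.i.d.\ Bernoulli$(a_j^\star)$ sequences. Hence
\begin{equation}\label{e:pool}
t_j^+-a_j^\star t_j=\mathcal S_j(t_j),
\end{equation}
where the $\mathcal S_j$ are centred random walks with step variance $\kappa_j$, independent of each other and of $\w$. By the law of the iterated logarithm, a.s.
\[
\sup_\ab L_n^\circ(\ab)-L_n^\circ(\ab^\star)\le\sum_j\frac{\mathcal S_j(t_j)^2}{\kappa_jt_j}=O(\log\log n)=o(R_n).
\]

For $\ab\in U$, any probability vector $\pb$ and any $\delta>0$, (\ref{e:ratio}) gives
\[
\log\eta_\theta(f_x)\le\log f_x(a_{j(x)})+\log(p_{j(x)}+\delta)+C_\delta\psi_x.
\]
Since $\ell_n(\hat\theta_n)\ge\ell_n(\ts)\ge\ell_n^\circ(\ts)$, we obtain a.s.
\[
0\le\sum_j\frac{R_{n,j}}{R_n}\log\frac{\hat p_{n,j}+\delta}{p_j^\star}+o(1).
\]
As $R_{n,j}/R_n\to p_j^\star$, every limit point $\pb$ of $\hat\pb_n$ satisfies $\sum_jp_j^\star\log((p_j+\delta)/p_j^\star)\ge0$. Letting $\delta\to0$ forces $\pb=\pb^\star$.

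When $\bar\ab_n\in U$, the MPLE assigns the correct type to every site with $\xi_x>K_x$. Thus
\begin{equation}\label{e:mis}
|R_n\bar p_{n,j}-R_{n,j}|\le\#\{x\le R_n:\xi_x\le K_x\}\le\Psi_n,
\end{equation}
and $\bar\pb_n\to\pb^\star$ a.s. \hfill$\Box$

\section{Proof of the limit law and of efficiency}\label{s:law}

\subsection{Proof of Lemma~\ref{l:exp}}

Define
\[
S_n=\bigg(\Big(\frac{t_j^+-a_j^\star t_j}{\kappa_j\sqrt n}\Big)_j,\Big(\frac{R_{n,j}-p_j^\star R_n}{p_j^\star\log n}\Big)_j\bigg),\quad
I_n=\mathrm{diag}\bigg(\Big(\frac{t_j}{\kappa_jn}\Big)_j,\Big(\frac{R_n}{p_j^\star\log^2n}\Big)_j\bigg).
\]
Lemmas~\ref{l:range} and~\ref{l:occ}, with (\ref{e:pool}), show that $(S_n,I_n)\law(S,I)$ and that $I$ is positive definite.

We have $t_j^+/t_j\to a_j^\star$, $R_{n,j}/R_n\to p_j^\star$ and $\sum_j(p_j-p_j^\star)=0$. So Taylor's formula gives the asserted expansion with $\ell_n^\circ$ in place of $\ell_n$. It remains to control
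\[
r_n(\theta)=\ell_n(\theta)-\ell_n^\circ(\theta)=\sum_x\log\sum_ie^{g_{x,i}(\theta)},\qquad
g_{x,i}(\theta)=\log\frac{p_if_x(a_i)}{p_{j(x)}f_x(a_{j(x)})}.
\]
We regard $r_n$ as a function on a small fixed ball around $\ts$ in $\R^{2d}$.

On this ball the first two derivatives of $g_{x,i}$ are bounded by $C\xi_x$, and $g_{x,j(x)}=0$. So the Hessian of the $x$-th summand is bounded by $C\xi_x^2\sum_{i\ne j(x)}\min(1,e^{g_{x,i}})$, which is at most $C\psi_x$ by (\ref{e:ratio}). By (\ref{e:Psi}), the Hessian of $r_n$ is $o_\PP(\log^2n)$, uniformly on the ball.

For the gradient, let $s_{x,i}$ be the gradient of $\log(p_if_x(a_i))$ at $\ts$. It is a function of the path, and $|s_{x,i}|\le C\xi_x$. Then
\[
\nabla r_n(\ts)=\sum_x\Big[\sum_i\pi_x(\{a_i^\star\})\,s_{x,i}-s_{x,j(x)}\Big].
\]
By (\ref{e:post}), the summands are independent and centred given the path. The conditional second moment of the $x$-th summand is at most
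\[
C\xi_x^2\big(1-\max_i\pi_x(\{a_i^\star\})\big)\le C\xi_x^2\big(1-\pi_x(\{\w_x\})\big)\le C\psi_x.
\]
The conditional Chebyshev inequality and (\ref{e:Psi}) give $\nabla r_n(\ts)=o_\PP(\log n)$.

Since $|\theta-\ts|\le|z|/\log n$, we conclude that $r_n(\theta)-r_n(\ts)=o_\PP(1)(|z|+|z|^2)$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{t:law}}

By Assumption~\ref{a:smooth} and because $\log n/\sqrt n\to0$,
\[
\delta_n(\theta_n(h)-\ts)=\DD h+o(|h|)
\]
uniformly when $\theta_n(h)\to\ts$. Put $\Delta_n=\DD^\top S_n$ and $J_n=\DD^\top I_n\DD$. Lemma~\ref{l:exp} becomes, with the same uniformity,
\begin{equation}\label{e:laq}
\ell_n(\theta_n(h))-\ell_n(\ts)=\langle h,\Delta_n\rangle-\tfrac12\langle h,J_nh\rangle+o_\PP(1)(|h|+|h|^2).
\end{equation}

(i) By consistency, with probability tending to one $\hat\theta_n=\theta_n(\hat h)$ for some $\hat h$ to which (\ref{e:laq}) applies. The left side is nonnegative at $\hat h$, and $\Delta_n$ and $J_n^{-1}$ are tight. So $\hat h$ is tight. Comparing the values at $\hat h$ and at $h'=J_n^{-1}\Delta_n$ gives $\langle\hat h-h',J_n(\hat h-h')\rangle\le o_\PP(1)$. Hence
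\begin{equation}\label{e:lin}
\hat h=J_n^{-1}\Delta_n+o_\PP(1),
\end{equation}
which proves (i).

(ii) The vector $\mathcal Z$ maximizes $\langle z,S\rangle-\frac12\langle z,Iz\rangle$ over $z=(u,v)\in\R^d\times\mathcal H$. The maximizing $u$ is as stated.

Write $v_j=p_j^\star g(a_j^\star)$. Then $v\in\mathcal H$ means that $g$ is orthogonal in $L^2(\es)$ to $1$ and $\log\rho$, and the part of the criterion that depends on $v$ is
\begin{equation}\label{e:vpart}
\sigma^{-1}\BB_\tau(g)-\tfrac12\sigma^{-2}\tau\,\es(g^2).
\end{equation}
Let $\Pi$ be the orthogonal projection onto these functions. The maximizer is $v_j=\sigma\tau^{-1}\BB_\tau(\Pi\one_{\{a_j^\star\}})$. The Gaussian process $\BB_\cdot(\Pi\,\cdot)$ is uncorrelated with $W$, hence independent of it. So $G'_j=\tau^{-1/2}\BB_\tau(\Pi\one_{\{a_j^\star\}})$ defines a Gaussian vector independent of $W$. Its covariance is the Gram matrix of the functions $\Pi\one_{\{a_j^\star\}}$, which is $\Sigma$. The last claim holds because $R_n/\log^2n\to\tau/\sigma^2$ jointly.

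(iii) On $U$,
\[
L_n(\ab)-L_n^\circ(\ab)=\sum_x\max_i\log\frac{f_x(a_i)}{f_x(a_{j(x)})}.
\]
Only sites with $\xi_x\le K_x$ contribute, so this function is $C\Psi_n$-Lipschitz. As $\Psi_n=o_\PP(\sqrt n)$, the function $h_1\mapsto L_n(\ab(h_1/\sqrt n))-L_n(\ab^\star)$ has the expansion (\ref{e:laq}) with $h_2=0$. Since $J_n$ is block diagonal, the proof of (\ref{e:lin}) gives $\sqrt n(\bar\ab_n-\hat\ab_n)\to0$.

By (\ref{e:mis}) and the tightness of $S_n$, it remains to show that $\#\{x\le R_n:\xi_x\le K_x\}=O_\PP(\log n)$. Take $N=\lceil A\log^2n\rceil$ with $A$ large. Outside an event of small probability, $R_n\le N$ and $\max_{x\le N}K_x\le\log^2N$. In the notation of Lemma~\ref{l:poor}, the count is then at most
\[
\sum_{1\le k\le\log^2N}\ \max_{m\le N}\NN_{0,m}(\{K_1=k\},k).
\]
By (\ref{e:max}), this has expectation at most
\[
C\sum_{k\le\log^2N}\big(N^{1/4}+e^{-ck}(1+\log k)\sqrt N\big)=O(\sqrt N).\tag*{$\Box$}
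\]

\subsection{Proof of Theorem~\ref{t:eff}}

Differentiating the recurrence constraint in $t$ shows that the range of $\partial_t\pb(0,0)$ lies in $\mathcal H$. By (\ref{e:vpart}) and the independence just noted, $\DD^\top S$ is centred Gaussian with covariance $J$, given $(\tilde V,W)$. Hence
\[
(\Delta_n,J_n)\law(J^{1/2}\mathcal G,J),
\]
with $\mathcal G$ standard Gaussian and independent of $J$. Together with (\ref{e:laq}), this is local asymptotic mixed normality. The pair $(\Delta_n,J_n)$ involves $\w$, but it can be replaced by a statistic: up to $o_\PP(1)$, its entries are fixed linear combinations of finitely many values of the left side of (\ref{e:laq}). The $\chi^2$ limit follows from (\ref{e:laq}) and (\ref{e:lin}).

The local experiments thus converge to the experiment in which one observes $(J,h+J^{-1/2}\mathcal G)$. By the H\'ajek--Le Cam theorem, the local asymptotic minimax risk is at least the minimax risk for estimating $\DD h$ in the limit experiment (see \cite{LY}, and \cite{Jeg} for the mixed normal case). Give $h$ a centred Gaussian prior with covariance $\lambda\,\mathrm{Id}$. By Anderson's lemma, the Bayes risk is $\EE\,w(\DD(J+\lambda^{-1}\mathrm{Id})^{-1/2}\mathcal G)$. It tends to $\EE\,w(\mathcal Z)$ as $\lambda\to\infty$, which proves the lower bound.

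If $h_n\to h$, Le Cam's third lemma and (\ref{e:lin}) give $\delta_n(\hat\theta_n-\theta_n(h_n))\law\mathcal Z$ under $\theta_n(h_n)$. So the risk of the MLE tends to $\EE\,w(\mathcal Z)$, uniformly for $|h|\le A$. \hfill$\Box$

\section{Proofs for the nonparametric MLE}\label{s:np}

We use the classical optimality conditions for mixture likelihoods \cite{Lin}. Differentiating $\ell_n$ at $\hat\eta_n$ in the direction of $\delta_a$ gives
\begin{equation}\label{e:opt}
\sum_x\frac{f_x(a)}{\hat\eta_n(f_x)}\le R_n\qquad\text{for all }a\in[0,1].
\end{equation}
The left side has $\hat\eta_n$-integral $R_n$, so equality holds $\hat\eta_n$-a.e. That is,
\begin{equation}\label{e:self}
\hat\eta_n=\frac1{R_n}\sum_x\hat\pi_x,\qquad\hat\pi_x(da)=\frac{f_x(a)\,\hat\eta_n(da)}{\hat\eta_n(f_x)}.
\end{equation}
By (\ref{e:KL}),
\begin{equation}\label{e:conc}
\hat\pi_x(|a-\hat\w_x|>\eps)\le\frac{\max f_x}{\hat\eta_n(f_x)}\,e^{-2\xi_x\eps^2}.
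\end{equation}
The beta integral gives
\begin{equation}\label{e:beta}
\max f_x\le\binom{\xi_x}{\xi_x^+}^{-1}=(\xi_x+1)\int_0^1f_x.
\end{equation}

\subsection{Proof of Theorem~\ref{t:npcons}}

By the zero--one law, $\sum_xe^{V(x)}$ is either a.s.\ infinite or a.s.\ finite. In both cases $R_n\to\infty$.

\emph{Recurrent case.} Integrate (\ref{e:opt}) against Lebesgue measure and use (\ref{e:conc}) and (\ref{e:beta}). For all $M$ and $\eps$ we get
\[
\frac1{R_n}\sum_{x:\,\xi_x>M}\hat\pi_x(|a-\hat\w_x|>\eps)\le\sup_{k>M}(k+1)e^{-2k\eps^2}.
\]
By (\ref{e:self}), $\|\hat F_n-F^\circ_{R_n}\|_1\le R_n^{-1}\sum_x\int|a-\w_x|\,\hat\pi_x(da)$. The sites with $\xi_x\le M$ have vanishing proportion, by Lemma~\ref{l:poor}(a). So a.s.
\[
\limsup_n\|\hat F_n-F^\circ_{R_n}\|_1\le2\eps+\sup_{k>M}(k+1)e^{-2k\eps^2}+\PP\Big(\sup_{k>M}|\hat\w_{1,k}-\w_1|>\eps\Big).
\]
Let $M\to\infty$ and then $\eps\to0$, and apply the Glivenko--Cantelli theorem.

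\emph{Transient case.} This is a version of the Kiefer--Wolfowitz argument \cite{KW} for the branching process of \cite{KKS}. The limit $Z_x=\lim_mZ_{x,m}$ is finite and is a fixed function of $(Y_{x+1},Y_{x+2},\dots)$. The final value of $(\xi_x^+,\xi_x^-)$ is $(Z_x,Z_{x-1}-1)$. It equals $(k,l)$ with probability $\PP(Z_1=k)\,q_k^{\es}(l)$, where
\[
q_k^\mu(l)=\binom{k+l-1}{l}\int a^k(1-a)^l\,\mu(da).
\]
A site $x\le R_n-i$ has its final counts at time $n$ if it had them at time $T(x+i)$. The latter events are stationary and ergodic in $x$, and their probability tends to $1$ as $i\to\infty$. So the proportion of sites $x\le R_n$ with counts $(k,l)$ at time $n$ tends a.s.\ to $\PP(Z_1=k)\,q_k^{\es}(l)$.

Let $\mu$ be a weak limit point of $\hat\eta_n$. Integrating (\ref{e:opt}) against $\es$ and using Fatou's lemma gives
\[
\sum_k\PP(Z_1=k)\sum_l\frac{q_k^{\es}(l)^2}{q_k^\mu(l)}\le1.
\]
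We have $\sum_lq_k^\mu(l)\le1=\sum_lq_k^{\es}(l)$. By the Cauchy--Schwarz inequality each inner sum is at least $1$, with equality only if $q_k^\mu=q_k^{\es}$. As $\PP(Z_1=1)>0$, the measures $a\,\mu(da)$ and $a\,\es(da)$ have the same moments. So $\mu=\es$ on $(0,1]$, and hence on $[0,1]$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{t:np}}

We treat both norms in (i) together, with $\alpha=1$ for the $L^1$ norm. The norm of a signed measure means the norm of its distribution function.

Let $N$ be a power of $2$, and consider all times $n$ with $N/2<R_n\le N$. Each bound below holds a.s.\ for all large $N$, simultaneously for these times. The symbol $\lesssim$ hides a factor $C\log^CN$. Put $M=N^{1/9}$. Call a visited site $x\ge1$ \emph{poor} if $\xi_x\le M$, and \emph{rich} otherwise. By (\ref{e:self}), $R_n(\hat F_n-F^\circ_{R_n})$ is the distribution function of
\begin{equation}\label{e:three}
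\sum_{x\text{ rich}}(\hat\pi_x-\delta_{\w_x})+\sum_{x\text{ poor}}(\hat\pi_x-\pi_x)+\sum_{x\text{ poor}}(\pi_x-\delta_{\w_x}).
\end{equation}

We shall use the following consequence of (\ref{e:xiZ}), of (\ref{e:tail}) with $s=\log^2N$, and of a union bound over the value of $R_n$. For any deterministic family of at most $N^C$ pairs $(\Gamma,M')$ with $M'\le N^C$,
\begin{equation}\label{e:count}
\#\{x\le R_n:Y_x\in\Gamma,\ \xi_x\le M'\}\lesssim1+\PP(Y_1\in\Gamma)\sqrt N
\end{equation}
for all pairs in the family. In particular there are $\lesssim\sqrt N$ poor sites.

\emph{First sum.} Put $\eps_k=\sqrt{2k^{-1}\log(Nk)}$. By Hoeffding's inequality, $|\hat\w_{x,k}-\w_x|\le\eps_k$ for all $x\le N$ and $k\ge1$. Taking $a=\hat\w_x$ in (\ref{e:opt}) gives $\max f_x\le N\hat\eta_n(f_x)$. Then (\ref{e:conc}) yields
\[
\hat\pi_x(|a-\w_x|>2\eps_{\xi_x})\le N^{-3}.
\]
Therefore
\[
\|\hat\pi_x-\delta_{\w_x}\|_1\le2\eps_{\xi_x}+N^{-3},\qquad
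|(\hat\pi_x-\delta_{\w_x})[0,t]|\le\one\{|\w_x-t|\le2\eps_{\xi_x}\}+N^{-3}.
\]

Divide the sites with $M<\xi_x\le N^{4/\alpha}$ into $O(\log N)$ classes according to the dyadic range $2^{i-1}<\xi_x\le2^i$. By (\ref{e:count}), class $i$ has $\lesssim\sqrt N$ sites, and on it $2\eps_{\xi_x}\le\bar\eps_i:=C2^{-i/2}\sqrt{\log N}$. So it contributes $\lesssim\sqrt N\,\bar\eps_i$ to the $L^1$ norm. For the uniform norm, cut $[0,1]$ into intervals of length $\bar\eps_i$, each of $\es$-measure at most $C\bar\eps_i^{\,\alpha}$. Apply (\ref{e:count}) to the events that $\w_x$ lies in one given interval. The class then contributes $\lesssim1+\sqrt N\,\bar\eps_i^{\,\alpha}$, uniformly in $t$.

If $\xi_x>N^{4/\alpha}$, then $2\eps_{\xi_x}\le N^{-4/(3\alpha)}$. These sites contribute $o(1)$ to the $L^1$ norm. In the H\"older case, an interval of length $N^{-4/(3\alpha)}$ has $\es$-measure $O(N^{-4/3})$. By the binomial tail bound, each interval of a grid of this mesh contains at most $\log^2N$ of the values $\w_1,\dots,\w_N$. So these sites contribute $\lesssim1$ to the uniform norm.

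In both cases the first sum has norm $\lesssim\sqrt N\,M^{-\alpha/2}$.

\emph{Second sum.} With $\mu=\hat\eta_n-\es$ we have
\[
(\hat\pi_x-\pi_x)[0,t]=\frac{\mu(f_x\one_{[0,t]})-\hat\pi_x[0,t]\,\mu(f_x)}{\es(f_x)},
\]
and $\mu(f_x\one_{[0,t]})=f_x(t)\,\mu[0,t]-\int_0^tf_x'(s)\,\mu[0,s]\,ds$. Markov's inequality for polynomials gives $\max|f_x'|\le2\xi_x^2\max f_x$. With (\ref{e:beta}) we obtain, in either norm,
\[
\|\hat\pi_x-\pi_x\|\le C\xi_x^3\Lambda_x\|\hat F_n-F\|,\qquad
\Lambda_x=\sup_{k\ge0}\frac{\int_0^1f_{x,k}}{\es(f_{x,k})}.
\]
The last ratio is a likelihood ratio for $\zeta_{x,1},\dots,\zeta_{x,k}$, so it is a martingale of mean one. Hence $\PP(\Lambda_x>M)\le1/M$. As $\Lambda_x$ is a function of $Y_x$, (\ref{e:count}) shows that $\lesssim\sqrt N/M$ poor sites have $\Lambda_x>M$. Each of them contributes at most $1$. So the second sum has norm
\[
\lesssim\sqrt N/M+\sqrt N\,M^4\|\hat F_n-F\|.
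\]

\emph{Third sum.} Fix a finite stopping time of the walk, and let $P$ be the number of poor sites in $[1,N]$ at that time. By (\ref{e:post}), given the path, the measures $\pi_x-\delta_{\w_x}$ are independent and centred.

Let $u_i=\inf\{u:\sum_{x\text{ poor}}\pi_x[0,u]\ge i\}$ for $1\le i\le P$; these points are functions of the path. By monotonicity, the uniform norm of the sum exceeds by at most $1$ its largest absolute value on the $2P$ sets $[0,u_i]$ and $[0,u_i)$. By Hoeffding's inequality, this norm is at most $1+\sqrt P\log N$, except with probability $4Ne^{-2\log^2N}$.

While $R_n\le N$, the third sum changes only when the walk completes its $k$-th step from some $x\le N$, with $k\le M+1$. There are at most $N(M+1)$ such stopping times, so a union bound covers all $n$. Since $P\lesssim\sqrt N$, the third sum has norm $\lesssim N^{1/4}$.

\emph{Conclusion of (i).} The Dvoretzky--Kiefer--Wolfowitz inequality gives $\|F^\circ_{R_n}-F\|_\infty\lesssim N^{-1/2}$. Inserting the three bounds in (\ref{e:three}),
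\[
N\|\hat F_n-F^\circ_{R_n}\|\lesssim N^{1/2-\alpha/18}+N^{17/18}\big(\|\hat F_n-F^\circ_{R_n}\|+N^{-1/2}\big).
\]
For large $N$ the term $N^{17/18}\|\hat F_n-F^\circ_{R_n}\|$ is absorbed by the left side. So $\|\hat F_n-F^\circ_{R_n}\|\lesssim N^{-1/2-\alpha/18}$, which proves (i).

(ii) By (i) we may replace $\hat F_n$ by $F^\circ_{R_n}$. In the notation of Lemma~\ref{l:range},
\[
\log n\,\big(F^\circ_{R_n}(t)-F(t)\big)=\sigma\,\frac{N_n}{R_n}\,\BB^{(n)}_{R_n/N_n}(\one_{[0,t]}),
\]
and that lemma gives the limit.

(iii) Choose a bounded $g$, nonzero in $L^2(\es)$, with $\es(g)=\es(g\log\rho)=0$. For large $n$, the law $\eta_n=(1+g/\log n)\es$ satisfies Assumption~\ref{a:sinai}, and $\|\eta_n-\es\|_1=c/\log n$ with $c>0$.

Suppose that an estimator has error $o(1/\log n)$ in probability under $\es$. Let $A_n$ be the event that $R_n\le N_n$ and that the estimator is within $c/(2\log n)$ of $\es$. Then $\PP(A_n)\to\PP(\tau\le1)>0$. The event $A_n$ depends only on the stacks $Y_x$ with $x\le N_n$. So the Cauchy--Schwarz inequality gives
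\[
\PP(A_n)^2\le\PP^{\eta_n}(A_n)\,\Big[\es\big((1+g/\log n)^{-1}\big)\Big]^{N_n}\le C\,\PP^{\eta_n}(A_n).
\]
On $A_n$, the distance from the estimator to $\eta_n$ is at least $c/(2\log n)$. \hfill$\Box$

\section{Intermediate lemmas}\label{s:lem}

For a measurable set $\Gamma$ of stacks, a number $M\ge1$ and integers $0\le u<v$, put
\[
\NN_{u,v}(\Gamma,M)=\#\{x\in(u,v]:Y_x\in\Gamma,\ Z_{x,v}\le M\},\qquad\gamma=\PP(Y_1\in\Gamma).
\]

\begin{lemm}\label{l:poor}
(a) If the walk is recurrent, then $\NN_{0,m}(\Gamma,M)/m\to0$ a.s.

(b) Let Assumption~\ref{a:sinai} hold. There is a constant $C$ such that, with $\mu=C\gamma(1+\log M)\sqrt{v-u}$,
\begin{equation}\label{e:tail}
\PP\big(\NN_{u,v}(\Gamma,M)\ge s(1+\mu)\big)\le2e^{-s/4},\qquad s>0,
\end{equation}
and
\begin{equation}\label{e:max}
\EE\max_{m\le N}\NN_{0,m}(\Gamma,M)\le C\big(N^{1/4}+\gamma(1+\log M)\sqrt N\big).
\end{equation}
\end{lemm}

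\begin{proof}
Put $q_i=\PP(Z_{x,x+i}\le M)$, which does not depend on $x$.

(a) By monotonicity, $\NN_{0,m}\le i+\sum_{x\le m}\one\{Z_{x,x+i}\le M\}$. The ergodic theorem gives $\limsup\NN_{0,m}/m\le q_i$, and $q_i\to0$ by recurrence.

(b) Let $\lambda(s)=\min\{y:V(y)>s\}$, and let $\mathcal E$ be an independent standard exponential variable. By (\ref{e:geo}), for $i\ge1$,
\[
q_i\le\EE\min\big(1,Me^{-\max_{y<i}V(y)}\big)=\PP\big(\lambda(\log M+\mathcal E)\ge i\big).
\]
The time $\lambda(s)$ is the sum of a stopped number of i.i.d.\ ladder times distributed as $\lambda(0)$. By renewal theory, this number has mean at most $C(1+s)$. For a centred walk with finite variance, $\PP(\lambda(0)>i)=O(i^{-1/2})$ \cite[XII.7 and XVIII.5]{Fel}. Wald's identity gives $\EE\min(\lambda(s),m)\le C(1+s)\sqrt m$. Therefore
\[
\sum_{i<m}q_i\le C(1+\log M)\sqrt m.
\]

Suppose that the sites $x_1<\dots<x_k$ are all counted by $\NN_{u,v}$, and put $x_{k+1}=v$. Then $Y_{x_i}\in\Gamma$ and $Z_{x_i,x_{i+1}}\le M$ for each $i\le k$. These $2k$ events depend on disjoint sets of stacks. Summing over the gaps $x_{i+1}-x_i$ gives
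\[
\EE\binom{\NN_{u,v}}{k}\le\Big(\gamma\sum_{i<v-u}q_i\Big)^k\le\mu^k.
\]
With $\beta=1/(2+2\mu)$ we get $\EE(1+\beta)^{\NN_{u,v}}\le2$. This implies (\ref{e:tail}), because $\log(1+\beta)\ge\beta/2$.

For (\ref{e:max}) we may take $N$ to be a power of $2$. Monotonicity gives $\NN_{u,v'}\le\NN_{u,v}+\NN_{v,v'}$ for $u<v<v'$. Each interval $(0,m]$ is a disjoint union of dyadic intervals of distinct lengths. By (\ref{e:tail}), $\|\NN_{u,v}\|_{L^4}\le C(1+\mu)$. Bound the maximum over the $N2^{-i}$ dyadic intervals of length $2^i$ by their $\ell^4$ norm. The left side of (\ref{e:max}) is then at most
\[
C\sum_{2^i\le N}(N2^{-i})^{1/4}\big(1+\gamma(1+\log M)2^{i/2}\big),
\]
and summing gives the claim.
\end{proof}

Put $N_n=\sigma^{-2}\log^2n$ and
\[
\BB^{(n)}_s(g)=N_n^{-1/2}\sum_{x\le sN_n}\big(g(\w_x)-\es(g)\big).
\]
Here $g$ ranges over the Donsker class formed by $\log\rho$ and the functions $\one_{[0,t]}$. The sequential Donsker theorem \cite[Theorem 2.12.1]{VW} gives $\BB^{(n)}\law\BB$, uniformly in $g$ and locally uniformly in $s$.

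Let $H^\pm=\log n\pm\sqrt{\log n}$. Let $c^\pm$ be the first $x$ with $V(x)-\min_{[0,x]}V\ge H^\pm$, and let $b^\pm$ be the first minimizer of $V$ on $[0,c^\pm]$. By the continuous mapping theorem, jointly with $\BB^{(n)}$, both ratios $c^\pm/N_n$ converge to $\tau$. Since $V$ oscillates by $o_\PP(\log n)$ on $[c^-,c^+]$, we also have
\begin{equation}\label{e:bb}
\PP(b^-=b^+)\to1.
\end{equation}

\begin{lemm}\label{l:range}
Under Assumption~\ref{a:sinai}, $\PP(c^-\le R_n\le c^+)\to1$, and hence $(\BB^{(n)},R_n/N_n)\law(\BB,\tau)$. Almost surely $R_n\le\log^3n$ for large $n$. Under Assumption~\ref{a:fin}, also $R_n\ge c\log n$ for large $n$.
\end{lemm}

\begin{proof}
These are standard estimates, which we recall. The formula for mean hitting times of a birth and death chain gives
\begin{equation}\label{e:hit}
E_\w T(m)\le2\sum_{0\le x\le y<m}e^{V(y)-V(x)}.
\end{equation}
So $E_\w T(c^-)\le2(c^-)^2e^{H^-}=o_\PP(n)$. On the other hand, (\ref{e:geo}) gives
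\[
P_\w(T(c^++1)\le n)\le P_\w(Z_{b^+,c^++1}\le n)\le ne^{-H^+}\to0.
\]
This proves the first claim.

Cut $[0,m]$ into blocks of length $\lfloor m^{0.8}\rfloor$. By the central limit theorem, $V$ increases by at least $m^{0.4}$ across one of them, except with probability $e^{-cm^{0.2}}$. By (\ref{e:geo}) and the Borel--Cantelli lemma, a.s.\ $T(m+1)>\exp(m^{0.35})$ for large $m$. This gives the upper bound on $R_n$.

For finite support, (\ref{e:hit}) gives $E_\w T(m)\le e^{Cm}$. So a.s.\ $T(m)\le e^{2Cm}$ for large $m$, which gives the lower bound.
\end{proof}

For the last lemma we use the theorem of Gantert, Peres and Shi \cite[Theorem 1.2]{GPS}. It states that under Assumption~\ref{a:sinai}, if $\es$ is supported in a compact subset of $(0,1)$, then with $b=b^+$
\begin{equation}\label{e:GPS}
\big(\xi(n,b+x)/n\big)_{x\in\mathbb Z}\law\nu\qquad\text{in }\ell^1(\mathbb Z).
\end{equation}
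We need in addition that the bottom of the valley is asymptotically independent of its large scale shape. The proof uses the ladder decomposition of \cite{Gol} and a cut at a future minimum, in the spirit of \cite{Tan}.

\begin{lemm}\label{l:occ}
Let Assumptions~\ref{a:sinai} and~\ref{a:fin} hold. Then every $\nu_j$ is a.s.\ positive, and
\[
\Big(\big(t_j/n\big)_j,\ \big(\mathcal S_j(t_j)/\sqrt n\big)_j,\ \BB^{(n)}\Big)\law\Big((\nu_j)_j,\ \big(\sqrt{\kappa_j\nu_j}\,G_j\big)_j,\ \BB\Big),
\]
where $\tilde V$, $G$ and $\BB$ are independent.
\end{lemm}

\begin{proof}
On $\mathbb Z_+$, $\tilde V$ is the Doob transform of $V$ by a renewal function $\phi$, and it tends to infinity \cite{BD}. Since $\phi(y+s)/\phi(y)\to1$ as $y\to\infty$, every possible increment occurs infinitely often. So $\nu_j>0$.

\emph{Step 1: reduction to a finite window.} Since $|\xi^-(n,x)-\xi^+(n,x-1)|\le1$,
\[
\xi^+(n,x)=\sum_{y=0}^x(-1)^{x-y}\xi(n,y)+O(x).
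\]
Similarly $\nu^+(x)=\sum_{y\le x}(-1)^{x-y}\nu(y)$, which is a continuous functional on $\ell^1$. So $\xi^+(n,b+x)/n\to\nu^+(x)$ jointly with (\ref{e:GPS}). By (\ref{e:cher}), which relies only on Chernoff's bound, $\w_{b+x}\to\tilde\w(x)$ jointly as well. It follows that $t_j/n\to\nu_j$, jointly with the window
\[
Q_n=(\w_{b+x})_{|x|\le K},
\]
for any fixed $K\ge1$.

The mass of the sites of type $j$ under $\nu(\,\cdot\mid[-K,K])$ is a function $\Phi_j^K$ of $(\tilde\w(x))_{|x|\le K}$. It tends to $\nu_j$ as $K\to\infty$. Hence, for all $\eps>0$,
\begin{equation}\label{e:window}
\lim_{K\to\infty}\limsup_{n\to\infty}\PP\big(|t_j/n-\Phi_j^K(Q_n)|>\eps\big)=0.
\end{equation}

\emph{Step 2: $Q_n$ and $\BB^{(n)}$ are asymptotically independent.} Let $A(H)$ be the event that $V$ reaches $[H,\infty)$ before $(-\infty,0)$, and let $q(H)$ be its probability. Cut $\w$ at the strict descending ladder epochs of $V$ into i.i.d.\ words. Then $b$ is the starting point of the first word during which $V$ rises by at least $H^+$. This gives the following description of $\w$. First comes a geometric number, with parameter $q(H^+)\to0$, of i.i.d.\ words conditioned to rise by less than $H^+$. Then comes an independent sequence with law $\PP(\,\cdot\mid A(H^+))$. Note that $\PP(b^-=b^+)=q(H^+)/q(H^-)$, which tends to $1$ by (\ref{e:bb}).

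With probability tending to one, at least $K+1$ words precede $b$. Work on this event. Let $b'$ be the starting point of the last $K+1$ of them, and let $b''$ be the first minimizer of $V$ on $[b+K,c^+]$. Let $\w'$ be the environment obtained by deleting the block $(b',b'']$. Condition on the contents of $(b',b]$ and of $(b,b'']$, which determine $Q_n$.

By the lack of memory of the geometric law, the words before $b'$ have exactly the law of the original words before $b$. Put $y=V(b'')-V(b)$, so that $0\le y\le CK$. Prescribing the contents of $(b,b'']$ amounts to prescribing that initial segment after $b$ and requiring the continuation to lie in $A(H^+-y)$. So the environment after $b''$ has law $\PP(\,\cdot\mid A(H^+-y))$, independently of the part before $b'$. For large $n$, the total variation distance from this law to $\PP(\,\cdot\mid A(H^+))$ is
\[
1-\frac{q(H^+)}{q(H^+-y)}\le1-\frac{q(H^+)}{q(H^-)}\to0.
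\]
Thus the conditional law of $\w'$ is within $o(1)$ of the law of $\w$ in total variation, uniformly in the deleted block.

The length $b-b'$ is tight. Also $b''-b=o_\PP(N_n)$, because $V(b'')\le V(b)+CK$ and $W$ has a.s.\ a unique minimizer on $[0,\tau]$. By asymptotic equicontinuity, the processes $\BB^{(n)}$ built from $\w$ and from $\w'$ differ by $o_\PP(1)$, locally uniformly. This proves the asymptotic independence.

\emph{Step 3: conclusion.} The walks $\mathcal S_j$ are independent of $\w$, and $n^{-1/2}\mathcal S_j(\lfloor n\,\cdot\rfloor)$ converge to independent Brownian motions with variances $\kappa_j$. By Step 2 and (\ref{e:window}), the vector $(t_j/n)_j$, the process $\BB^{(n)}$ and these rescaled walks converge jointly, to independent limits. Evaluating the $j$-th walk at time $t_j/n$ completes the proof.
\end{proof}

\section{Examples}\label{s:ex}

We apply Theorem~\ref{t:law} to the three examples of \cite{CFLL}, with the true parameter in the interior of a compact parameter set, and we omit the stars. Note that $\sum_j\nu_j=1$ and $\sum_j\nu_ja_j=\sum_x\nu^+(x)=1/2$. In each example the MLE is efficient by Theorem~\ref{t:eff}.

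\begin{exam}[Temkin model]
Let $\eta=\frac12(\delta_a+\delta_{1-a})$ with $a<1/2$. The information is $J=1/(a(1-a))$, so $\sqrt n(\hat a_n-a)$ is asymptotically centred normal with variance $a(1-a)$. This is the precision of $n$ independent tosses of a coin with bias $a$.
\end{exam}

\begin{exam}[Two-point support]
In the full recurrent model with $d=2$,
\[
\nu_1=\frac{a_2-1/2}{a_2-a_1},\qquad\nu_2=\frac{1/2-a_1}{a_2-a_1}.
\]
So $\sqrt n(\hat\ab_n-\ab)$ is asymptotically normal, with independent coordinates of variances $a_j(1-a_j)/\nu_j$. Recurrence makes $\pb$ a smooth function of $\ab$, so $\hat\pb_n$ also converges at rate $\sqrt n$. The slow rate for the weights thus appears only when $d\ge3$.
\end{exam}

\begin{exam}[Lazy Temkin model]
Let $\eta=\frac{1-r}2(\delta_a+\delta_{1-a})+r\delta_{1/2}$ with $a<1/2$ and $0<r<1$. Here $\sigma^2=(1-r)\log^2\rho(a)$, and
\[
\big(\sqrt n\,(\hat a_n-a),\ \log n\,(\hat r_n-r)\big)\law
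\bigg(\sqrt{\frac{a(1-a)}{1-\nu_2}}\;\mathcal G_1,\ \ \sigma\sqrt{\frac{r(1-r)}{\tau}}\;\mathcal G_2\bigg).
\]
The variables $\mathcal G_1,\mathcal G_2$ are standard normal, and $\mathcal G_1,\mathcal G_2,\nu_2,\tau$ are independent. The mass $\nu_2$ of the sites with $\tilde\w=1/2$ is not deterministic \cite{CFLL}, so neither coordinate of the limit is Gaussian. Nevertheless $\sqrt{R_n}\,(\hat r_n-r)$ is asymptotically centred normal with variance $r(1-r)$, which gives confidence intervals for $r$.
\end{exam}

\begin{thebibliography}{99}

\bibitem{AE} O. Adelman and N. Enriquez. Random walks in random environment: what a single trajectory tells. \emph{Israel J. Math.} 142 (2004).

\bibitem{BD} J. Bertoin and R. A. Doney. On conditioning a random walk to stay nonnegative. \emph{Ann. Probab.} 22 (1994).

\bibitem{Che} A. A. Chernov. Replication of a multicomponent chain by the lightning mechanism. \emph{Biofizika} 12 (1967).

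\bibitem{CFLL} F. Comets, M. Falconnet, O. Loukianov and D. Loukianova. Maximum likelihood estimator consistency for recurrent random walk in a parametric random environment with finite support. \emph{Stochastic Process. Appl.} 126 (2016). arXiv:1404.2551.

\bibitem{CFLLM} F. Comets, M. Falconnet, O. Loukianov, D. Loukianova and C. Matias. Maximum likelihood estimator consistency for a ballistic random walk in a parametric random environment. \emph{Stochastic Process. Appl.} 124 (2014).

\bibitem{CLL} F. Comets, O. Loukianov and D. Loukianova. Limit of the environment viewed from Sina\"i's walk. arXiv:2209.00101.

\bibitem{DL} R. Diel and M. Lerasle. Non parametric estimation for random walks in random environment. \emph{Stochastic Process. Appl.} 128 (2018). arXiv:1606.03848.

\bibitem{FGL} M. Falconnet, A. Gloter and D. Loukianova. Maximum likelihood estimation in the context of a sub-ballistic random walk in a parametric random environment. \emph{Math. Methods Statist.} 23 (2014).

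\bibitem{FLM} M. Falconnet, D. Loukianova and C. Matias. Asymptotic normality and efficiency of the maximum likelihood estimator for the parameter of a ballistic random walk in a random environment. \emph{Math. Methods Statist.} 23 (2014).

\bibitem{Fel} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.

\bibitem{GPS} N. Gantert, Y. Peres and Z. Shi. The infinite valley for a recurrent random walk in random environment. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 46 (2010). arXiv:0708.1739.

\bibitem{Gol} A. O. Golosov. Localization of random walks in one-dimensional random environments. \emph{Comm. Math. Phys.} 92 (1984).

\bibitem{HLM} A. Havet, M. Lerasle and \'E. Moulines. Density estimation for RWRE. arXiv:1806.05839.

\bibitem{Jeg} P. Jeganathan. On the asymptotic theory of estimation when the limit of the log-likelihood ratios is mixed normal. \emph{Sankhy\=a Ser. A} 44 (1982).

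\bibitem{KKS} H. Kesten, M. V. Kozlov and F. Spitzer. A limit law for random walk in a random environment. \emph{Compositio Math.} 30 (1975).

\bibitem{KW} J. Kiefer and J. Wolfowitz. Consistency of the maximum likelihood estimator in the presence of infinitely many incidental parameters. \emph{Ann. Math. Statist.} 27 (1956).

\bibitem{LY88} L. Le Cam and G. L. Yang. On the preservation of local asymptotic normality under information loss. \emph{Ann. Statist.} 16 (1988).

\bibitem{LY} L. Le Cam and G. L. Yang. \emph{Asymptotics in Statistics: Some Basic Concepts}, 2nd ed. Springer, 2000.

\bibitem{Lin} B. G. Lindsay. The geometry of mixture likelihoods: a general theory. \emph{Ann. Statist.} 11 (1983).

\bibitem{Sin} Ya. G. Sinai. The limiting behavior of a one-dimensional random walk in a random medium. \emph{Theory Probab. Appl.} 27 (1982).

\bibitem{Sol} F. Solomon. Random walks in a random environment. \emph{Ann. Probab.} 3 (1975).

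\bibitem{Tan} H. Tanaka. Time reversal of random walks in one-dimension. \emph{Tokyo J. Math.} 12 (1989).

\bibitem{Tem} D. E. Temkin. One-dimensional random walks in a two-component chain. \emph{Soviet Math. Dokl.} 13 (1972).

\bibitem{VW} A. W. van der Vaart and J. A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

\bibitem{Zei} O. Zeitouni. Random walks in random environment. In \emph{Lecture Notes in Math.} 1837. Springer, 2004.

\end{thebibliography}

\end{document}
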